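\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}[cor]{Lemma}
\newtheorem{prop}[cor]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[cor]{Definition}
\newtheorem{remark}[cor]{Remark}
\newtheorem{example}[cor]{Example}
\numberwithin{cor}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sy}{\mathcal{S}_n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\pucci}{\mathcal{P}^-}
\newcommand{\Pucci}{\mathcal{P}^+}
\newcommand{\ep}{\varepsilon}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\Rp}{\R^n\setminus\{0\}}

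\begin{document}
\title[The two scaling exponents of an elliptic operator]{The two scaling exponents of a\\ fully nonlinear elliptic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positively homogeneous, uniformly elliptic operator $F$ has two fundamental solutions, with scaling exponents $\alpha$ and $\ta$. Armstrong, Sirakov and Smart asked how these numbers are related, and whether both can be negative. We determine the set of all possible pairs $(\alpha,\ta)$, in every dimension and for all ellipticity constants. It turns out that $F$ always has the same exponents as some rotationally invariant operator with the same ellipticity. In particular $(1+\alpha)(1+\ta)\ge1$, with equality precisely in the plane. In dimensions $n\ge3$, equality in our sharp inequalities forces both fundamental solutions to be radial. We also answer the sign question for operators which are not homogeneous: for every uniformly elliptic $F$, a subspace of codimension two is removable for bounded supersolutions or for bounded subsolutions. Hence bounded isolated singularities are removable for all odd operators.
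\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\ge2$, and let $F$ be a real function on the space $\Sy$ of symmetric $n\times n$ matrices. We consider viscosity solutions of
\begin{equation}\label{eq:main}
F(D^2u)=0
\end{equation}
under the following hypotheses, in which $0<\lambda\le\Lambda$.
\begin{itemize}
\item[(H1)] $\lambda\tr N\le F(M-N)-F(M)\le\Lambda\tr N$ whenever $M,N\in\Sy$ and $N\ge0$.
\item[(H2)] $F(tM)=tF(M)$ whenever $M\in\Sy$ and $t\ge0$.
\end{itemize}
The Newtonian kernel has a counterpart for every such operator.

\begin{thm}[Armstrong, Sirakov and Smart, \cite{ASS}]\label{thm:ASS}
Assume \textup{(H1)--(H2)}. There is exactly one number $\alpha=\alpha^*(F)>-1$ for which \eqref{eq:main} has a solution $\Phi$ in $\Rp$ such that, for all $t>0$,
\[
\Phi(tx)=t^{-\alpha}\Phi(x),\ \ \alpha\Phi>0\quad\text{if }\alpha\ne0,
\qquad
\Phi(tx)=\Phi(x)-\log t\quad\text{if }\alpha=0 .
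\]
This solution is $C^1$. It is unique up to a positive factor if $\alpha\neq0$, and up to an additive constant if $\alpha=0$. Moreover $\frac\lambda\Lambda(n-1)\le1+\alpha\le\frac\Lambda\lambda(n-1)$.
\end{thm}

The theorem applies equally to the dual operator $\tilde F(M):=-F(-M)$, and produces an exponent $\ta=\alpha^*(\tilde F)$ and a function $\tilde\Phi$. Thus \eqref{eq:main} has two fundamental solutions, $\Phi$ and $-\tilde\Phi$. It is shown in \cite{ASS} that they describe all isolated singularities which are bounded on one side, as in B\^ocher's theorem. For a linear operator $\alpha=\ta=n-2$. For a nonlinear one an exponent can be negative, and then the corresponding fundamental solution is a bounded cusp whose singularity is not removable.

In \cite[Section 4]{ASS} the problem was raised of finding the relation between $\alpha$ and $\ta$, and in particular of deciding whether both can be negative. What has been known concerns radial fundamental solutions, such as those computed in \cite{CL,Lab,FQ}. If $\Phi$ and $\tilde\Phi$ are radial, then by \cite[Proposition 4.3]{ASS}
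\begin{equation}\label{eq:maxmin}
\max\{\alpha,\ta\}\ge\frac\lambda\Lambda(n-2)
\qquad\text{and}\qquad
\min\{\alpha,\ta\}\le\frac\Lambda\lambda(n-2).
\end{equation}
Harvey and Lawson \cite[Section 3]{HL} considered possibly degenerate equations which are invariant under a subgroup of $O(n)$ acting transitively on the sphere. They proved that the Riesz characteristics $p=\alpha+2$ and $q=\ta+2$ satisfy $(p-1)(q-1)\ge1$. In these settings the Hessians of $\Phi$ and $\tilde\Phi$ are explicit, and the question is algebraic. In general, $\alpha$ and $\ta$ are eigenvalues of two different nonlinear problems on the sphere, with no variational structure and with unknown eigenfunctions.

Our main result solves the problem completely.

\begin{thm}\label{thm:range}
Let $n\ge2$ and $0<\lambda\le\Lambda$. A pair $(\alpha,\ta)$ equals $(\alpha^*(F),\alpha^*(\tilde F))$ for some $F$ satisfying \textup{(H1)--(H2)} if and only if
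\begin{equation}\label{eq:box}
1+\alpha,\ 1+\ta\ \in\ \Big[\frac\lambda\Lambda(n-1),\ \frac\Lambda\lambda(n-1)\Big]
\end{equation}
and
\begin{multline}\label{eq:sharp}
\frac\lambda\Lambda(n-2)\big(2+\max\{\alpha,\ta\}\big)
\ \le\ (1+\alpha)(1+\ta)-1\\
\le\ \frac\Lambda\lambda(n-2)\big(2+\min\{\alpha,\ta\}\big).
\end{multline}
Each such pair is attained by a rotationally invariant operator.
\end{thm}

The substance of the theorem is that \eqref{eq:sharp} holds with no symmetry or convexity assumption on $F$. In the extremal cases symmetry is a conclusion.

\begin{thm}\label{thm:rigid}
Let $n\ge3$, and let $F$ satisfy \textup{(H1)--(H2)}. If either inequality in \eqref{eq:sharp} is an equality, then $\Phi$ and $\tilde\Phi$ are both radial.
\end{thm}

We call $F$ \emph{odd} if $\tilde F=F$.

\begin{cor}\label{cor:main}
Let $F$ satisfy \textup{(H1)--(H2)}.
\begin{enumerate}
\item[(i)] We have $(1+\alpha)(1+\ta)\ge1$, with equality if and only if $n=2$. In particular $\alpha+\ta\ge0$, so the exponents are never both negative.
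\item[(ii)] The inequalities \eqref{eq:maxmin} hold.
\item[(iii)] If $F$ is odd, then $\frac\lambda\Lambda(n-2)\le\alpha\le\frac\Lambda\lambda(n-2)$. Thus $\Phi$ is logarithmic for $n=2$, and has a pole of positive order for $n\ge3$.
\end{enumerate}
\end{cor}

The question about the signs makes sense without (H2): can one equation admit both an upward and a downward cusp? Our last theorem shows that it cannot.

\begin{thm}\label{thm:remov}
Assume only \textup{(H1)}, and let $L\subset\R^n$ be an affine subspace of dimension $n-2$. At least one of the following two statements is true.
\begin{enumerate}
\item[(i)] For every open set $\Omega$ and every relatively closed $E\subset\Omega\cap L$, the lower semicontinuous envelope of any bounded supersolution of \eqref{eq:main} in $\Omega\setminus E$ is a supersolution in $\Omega$.
\item[(ii)] For all such $\Omega$ and $E$, the upper semicontinuous envelope of any bounded subsolution of \eqref{eq:main} in $\Omega\setminus E$ is a subsolution in $\Omega$.
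\end{enumerate}
If $F$ is odd, then every bounded solution in $\Omega\setminus E$ extends to a continuous solution in $\Omega$. In particular, bounded isolated singularities are removable.
\end{thm}

Earlier removability theorems, such as those in \cite{Lab,ASS,HLrem}, assume a lower bound on an exponent, or on the Riesz characteristic of a monotonicity cone. Nothing of this kind is assumed in Theorem~\ref{thm:remov}. Its last assertion recalls the theorem of Bers \cite{Bers} on minimal graphs, but it fails as soon as the operator may depend on $x$ or on $Du$; see Example~\ref{ex:GS}.

Let us describe the proofs. Ellipticity relates $D^2\Phi(x)$ to $D^2\tilde\Phi(y)$ for \emph{every} pair of points $x,y$. The difficulty is to find a pair at which this relation is as strong as it is for radial functions and $x\perp y$. We select the pair by optimizing a function of both points. This is in the tradition of the doubling of variables of Ishii and Lions \cite{IL} and the coupling of diffusions \cite{LR}, except that here the two points are kept at an angle rather than close together. For the lower bound in \eqref{eq:sharp} the test function is built from the distance of $y$ to the line $\R x$. For the upper bound it has a corner along $\{x\cdot y=0\}$. We show that the maximum lies on the corner, and the opening of the corner then bounds a Lagrange multiplier.

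Theorem~\ref{thm:remov} rests on a conservation law. In the plane, the classical hodograph transformation turns \eqref{eq:main} into a linear system, so an upward and a downward singular solution can be added in the new variables. The sum is a multivalued solution, resembling a helicoid. Its period does not vanish, and this prevents the two singular solutions from both being bounded.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:two} contains the two-point principle. We prove \eqref{eq:sharp} and Theorem~\ref{thm:rigid} in Section~\ref{sec:ineq}. The operators which complete the proof of Theorem~\ref{thm:range} are constructed in Section~\ref{sec:ex}. Section~\ref{sec:remov}, which is independent of Sections~\ref{sec:two}--\ref{sec:ex}, is devoted to Theorem~\ref{thm:remov}.

\section{Preliminaries}\label{sec:prelim}

We write
\[
K:=\Lambda/\lambda,\qquad m:=n-2,\qquad \A:=\{\sigma\in\Sy: I\le\sigma\le KI\},
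\]
as well as $|p|_\sigma^2:=\sigma p\cdot p$ and $\hat x:=x/|x|$. The product $p\otimes q$ is the symmetrized one. The Pucci operators are
\[
\Pucci(M):=\lambda\max_{\sigma\in\A}\big(-\tr(\sigma M)\big),\qquad \pucci(M):=-\Pucci(-M),
\]
and (H1) is equivalent to
\begin{equation}\label{eq:H1}
\pucci(M-N)\le F(M)-F(N)\le\Pucci(M-N).
\end{equation}
Subsolutions satisfy $F(D^2u)\le0$. Our hypotheses are preserved by orthogonal changes of coordinates and by the passage from $F$ to $\tilde F$.

We use the maximum principle and the Harnack inequality as presented in \cite{CC}, and the following two results.
\begin{itemize}
\item \emph{Theorem of sums} (\cite[Theorem 3.2]{CIL}). Suppose that $u,v$ are upper semicontinuous, $\Psi$ is $C^2$, and $u(x)+v(y)-\Psi(x,y)$ has a local maximum at $(x,y)$. For each $\delta>0$ there are $X,Y\in\Sy$ such that $(D_x\Psi,X)\in\bar J^{2,+}u(x)$, $(D_y\Psi,Y)\in\bar J^{2,+}v(y)$ and $X\oplus Y\le D^2\Psi+\delta I$.
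\item \emph{Nirenberg's theorem} (\cite{Nir}; see \cite[Chapter 4]{FR}). If $n=2$, (H1) holds and $F(0)=0$, then a solution of \eqref{eq:main} in $B_r(x)$ is $C^2$, and $r^2|D^2u(x)|\le C(\lambda,\Lambda)\osc_{B_r(x)}u$.
\end{itemize}

Hypothesis (H2) is in force until the end of Section~\ref{sec:ex}. We call $f\in C^1(\Rp)$ \emph{log-homogeneous} if $f(tx)=f(x)+\log t$ for all $t>0$. Put $\psi_\alpha(s):=\sign(\alpha)e^{-\alpha s}$ for $\alpha\ne0$, and $\psi_0(s):=-s$. Then
\begin{equation}\label{eq:fg}
\Phi=\psi_\alpha(f),\qquad \tilde\Phi=\psi_{\ta}(g)
\end{equation}
with $f,g$ log-homogeneous. These functions are even, by the uniqueness in Theorem~\ref{thm:ASS}. Let $a:=1+\alpha$ and $b:=1+\ta$. Since $\psi_\alpha'<0$ and $\psi_\alpha''=-\alpha\psi_\alpha'$, the equations for $\Phi$ and $\tilde\Phi$ become
\begin{equation}\label{eq:pair}
\begin{aligned}
\tilde F\big(D^2f-(a-1)Df\otimes Df\big)&=0,\\
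F\big(D^2g-(b-1)Dg\otimes Dg\big)&=0 .
\end{aligned}
\end{equation}
For the study of equality we need to allow small perturbations of $f$ and $g$.

\begin{definition}
Let $a,b>0$. A pair $(f,g)$ of log-homogeneous functions is an \emph{$(a,b)$-subsolution near $(x,y)$} if the left sides of \eqref{eq:pair} are nonpositive in the viscosity sense, the first near $x$ and the second near $y$. Supersolutions are defined by the opposite inequalities.
\end{definition}

These properties are unchanged if $x,y$ are replaced by positive multiples, or if $g$ and $y$ are replaced by $g(-\,\cdot)$ and $-y$.

\section{A two-point maximum principle}\label{sec:two}

It is convenient to express matrix inequalities with random vectors. A \emph{$\sigma$-coupling} is a pair $(\xi,\eta)$ of random vectors in $\R^n$, on one probability space, such that $\E\,\xi\otimes\xi$ and $\E\,\eta\otimes\eta$ are positive multiples of $\sigma$. The two multiples may differ.

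\begin{lem}\label{lem:two}
Let $(f,g)$ be an $(a,b)$-subsolution near $(x,y)$, let $\gamma>0$, and let $\Psi$ be $C^2$ near $(x,y)$. Suppose that $f(x)+\gamma g(y)-\Psi(x,y)$ has a local maximum at this point. Set $p:=Df(x)$, $q:=Dg(y)$ and
\begin{equation}\label{eq:Q}
\Q(\xi,\eta):=D^2\Psi(x,y)(\xi,\eta)\cdot(\xi,\eta)+(p\cdot\xi)^2+\gamma(q\cdot\eta)^2 .
\end{equation}
Then there is $\sigma\in\A$ such that
\begin{equation}\label{eq:two}
a\,\E(p\cdot\xi)^2+\gamma b\,\E(q\cdot\eta)^2\le\E\,\Q(\xi,\eta)
\quad\text{for every $\sigma$-coupling }(\xi,\eta).
\end{equation}
For a supersolution and a local minimum, the same holds with \eqref{eq:two} reversed.
\end{lem}

\begin{proof}
Fix $\delta>0$. The theorem of sums gives $X,Y$ with $X\oplus\gamma Y\le D^2\Psi+\delta I$ such that $X':=X-(a-1)p\otimes p$ and $Y':=Y-(b-1)q\otimes q$ satisfy $\tilde F(X')\le0$ and $F(Y')\le0$. For $0\le s\le1$, \eqref{eq:H1} and (H2) yield
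\[
\pucci\big(sX'+(1-s)Y'\big)\le F\big((1-s)Y'\big)-F(-sX')=(1-s)F(Y')+s\tilde F(X')\le0 .
\]
Hence $\min_{s}\max_{\sigma\in\A}\tr\big(\sigma(sX'+(1-s)Y')\big)\ge0$. By the minimax theorem, a single $\sigma\in\A$ satisfies both $\tr(\sigma X')\ge0$ and $\tr(\sigma Y')\ge0$. Evaluating $X\oplus\gamma Y\le D^2\Psi+\delta I$ on a $\sigma$-coupling and taking expectations, we obtain \eqref{eq:two} up to the error $\delta\,\E(|\xi|^2+|\eta|^2)$.

Let $\delta\to0$ along a sequence for which these matrices $\sigma_\delta$ converge to some $\sigma$. Multiplication by $\sigma_\delta^{1/2}\sigma^{-1/2}$ turns a $\sigma$-coupling into a $\sigma_\delta$-coupling, so \eqref{eq:two} follows. For supersolutions we reverse the inequalities and use $\Pucci$.
\end{proof}

\begin{remark}\label{rem:mod}
Suppose that $\Psi(sx,ty)=\Psi(x,y)+\log s+\gamma\log t$ for all $s,t>0$. Differentiating the identities $x\cdot D_x\Psi=1$ and $y\cdot D_y\Psi=\gamma$, we see that $(x,0)$ and $(0,y)$ lie in the kernel of $\Q$. Thus $\Q$ depends only on $\xi$ modulo $x$ and $\eta$ modulo $y$.
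\end{remark}

We shall use the following couplings, for $n\ge3$. Let $\zeta=(\zeta_1,\zeta_2,Z)$, with $Z\in\R^m$, be a centered Gaussian vector with covariance $\sigma\in\A$. Let $\mathcal H$ be the plane in $L^2$ spanned by $\zeta_1$ and $\zeta_2$. Write $Z=Z^\parallel+Z^\perp$, where the entries of $Z^\parallel$ lie in $\mathcal H$ and those of $Z^\perp$ are orthogonal to it, and set
\[
T:=\E|Z|^2,\qquad T_0:=\E|Z^\perp|^2 .
\]
Since $\sigma\ge I$, each coordinate of $\zeta$ has distance at least $1$, in $L^2$, from the span of the others. In particular
\begin{equation}\label{eq:T0}
T_0\ge m .
\end{equation}
For any rotation $R$ of $\mathcal H$ and either sign, the vector
\begin{equation}\label{eq:coupling}
\zeta':=(R\zeta_1,R\zeta_2,Z'),\qquad Z':=RZ^\parallel\pm Z^\perp,
\end{equation}
again has covariance $\sigma$. If $r$ is the cosine of the angle of rotation, then
\begin{equation}\label{eq:ZZ}
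\E\,Z\cdot Z'=r(T-T_0)\pm T_0 .
\end{equation}

\section{The inequalities between the exponents}\label{sec:ineq}

Since $F$ and $\tilde F$ may be interchanged, \eqref{eq:sharp} follows once we prove, for every $F$, that
\begin{equation}\label{eq:goal}
a\Big(b-\frac mK\Big)\ge1+\frac mK
\qquad\text{and}\qquad
a(b-Km)\le1+Km .
\end{equation}

\subsection{The plane} Here the two fundamental solutions are related by the Legendre transform.

\begin{prop}\label{prop:plane}
If $n=2$, then $(1+\alpha)(1+\ta)=1$.
\end{prop}

\begin{proof}
By Nirenberg's theorem $\Phi$ is $C^2$. Its gradient is homogeneous of degree $-a$ and $x\cdot D\Phi<0$, so $D^2\Phi(x)x=-aD\Phi(x)\ne0$. A nonzero matrix at which $F$ vanishes is indefinite, and hence $\det D^2\Phi<0$. It follows that $-D\Phi/|D\Phi|$ is a local diffeomorphism of the unit circle. It is homotopic to the identity, so $D\Phi$ is a diffeomorphism of $\R^2\setminus\{0\}$.

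Define $\Phi^*$ by $\Phi^*(D\Phi(x))=x\cdot D\Phi(x)-\Phi(x)$. The right side is $-a\Phi(x)$ if $\alpha\ne0$, and $-1-\Phi(x)$ if $\alpha=0$. In both cases $\Phi^*=\psi_\beta(f^*)$, with $f^*$ log-homogeneous and $\beta=1/a-1$.

Let $J$ be the rotation by a right angle, and put $v(y):=\Phi^*(Jy)$. If $Jy=D\Phi(x)$ and $M=D^2\Phi(x)$, then $D^2v(y)=J^tM^{-1}J=M/\det M$. This is a negative multiple of $M$, so $\tilde F(D^2v)=0$. Theorem~\ref{thm:ASS} gives $\ta=\beta$.
\end{proof}

In the rest of this section $n\ge3$. The letters $z,w$ denote vectors orthogonal to $e_1$ and $e_2$.

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Let $\ep:=m/K$, $\gamma:=1+\ep$ and
\[
\Psi^-(x,y):=\log|x|+\gamma\log\dist(y,\R x).
\]
Suppose that $f(x)+\gamma g(y)-\Psi^-(x,y)$ attains its minimum over linearly independent pairs at $(x,y)$, and that $(f,g)$ is an $(a,b)$-supersolution near $(x,y)$. Then $a(b-\ep)\ge\gamma$. If equality holds, then
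\begin{equation}\label{eq:radial}
Df(x)=\frac{x}{|x|^2}\qquad\text{and}\qquad Dg(y)=\frac{y}{|y|^2}.
\end{equation}
\end{prop}

\begin{proof}
After scaling $x$ and $y$ and choosing coordinates, we have $x=e_1$ and $y=\tau e_1+e_2$ for some $\tau\in\R$. By Remark~\ref{rem:mod} it is enough to compute $\Q$ for $\xi=\theta e_2+z$ and $\eta=\theta'e_1+w$. Subtracting $(\tau+h\theta')(x+h\xi)$ from $y+h\eta$, we find that, as $h\to0$,
\[
\dist\big(y+h\eta,\R(x+h\xi)\big)^2=(1-h\tau\theta-h^2\theta\theta')^2+h^2|w-\tau z|^2-h^2\theta^2+O(h^3).
\]
Therefore
\begin{multline*}
\Psi^-(x+h\xi,y+h\eta)=-h\gamma\tau\theta\\
+\frac{h^2}2\Big(\theta^2+|z|^2+\gamma\big(|w-\tau z|^2-(1+\tau^2)\theta^2-2\theta\theta'\big)\Big)+O(h^3).
\end{multline*}
Together with $p\cdot x=q\cdot y=1$, this gives $p=e_1-\gamma\tau e_2$, $q=e_2$ and
\begin{equation}\label{eq:Qlower}
\Q(\xi,\eta)=|z|^2+\gamma|w-\tau z|^2+\ep(\gamma\tau^2-1)\theta^2-2\gamma\theta\theta' .
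\end{equation}
For arbitrary $\xi$ and $\eta$, formula \eqref{eq:Qlower} holds with
\[
\theta=\xi_2,\qquad \theta'=\eta_1-\tau\eta_2=p\cdot\eta+\ep\tau\eta_2 .
\]

Let $\sigma$ be given by Lemma~\ref{lem:two}. In \eqref{eq:coupling} choose $R$ so that $p\cdot\zeta'/|p|_\sigma=-\zeta_2/|q|_\sigma$, and choose the sign opposite to that of $\tau$. Take $\xi=\zeta$ and $\eta=s\zeta'$, with $s>0$. Note that $\E\theta^2=|q|_\sigma^2\le K$, so $T_0\ge\ep|q|_\sigma^2$ by \eqref{eq:T0}. Consequently
\begin{gather*}
\E|z|^2\ge\ep|q|_\sigma^2,\qquad
\E|w-\tau z|^2\ge\ep(s+|\tau|)^2|q|_\sigma^2,\\
-\E\,\theta\theta'\ge s|p|_\sigma|q|_\sigma-s\ep|\tau|\,|q|_\sigma^2 .
\end{gather*}
When these bounds are inserted in \eqref{eq:Qlower}, the terms containing $s|\tau|$ cancel. Lemma~\ref{lem:two} now gives
\[
a|p|_\sigma^2+\gamma bs^2|q|_\sigma^2\ \ge\ \gamma\ep(s^2+2\tau^2)|q|_\sigma^2+2\gamma s|p|_\sigma|q|_\sigma .
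\]
With $s=a|p|_\sigma/(\gamma|q|_\sigma)$ this reads
\[
a|p|_\sigma^2\Big(\frac{a(b-\ep)}\gamma-1\Big)\ge2\gamma\ep\tau^2|q|_\sigma^2 .
\]
Hence $a(b-\ep)\ge\gamma$. Equality forces $\tau=0$, and then \eqref{eq:radial} holds.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
Let $\ep:=Km$, $\gamma:=1+\ep$ and
\[
\Psi^+(x,y):=\frac{1+\gamma}2\log\big(|x|^2+|y|^2+|x\cdot y|\big).
\]
Suppose that $f(x)+\gamma g(y)-\Psi^+(x,y)$ attains its maximum over $(\Rp)^2$ at $(x,y)$, and that $(f,g)$ is an $(a,b)$-subsolution near $(x,y)$, with $a,b\ge1$. Then $a(b-\ep)\le\gamma$. If equality holds, then \eqref{eq:radial} holds.
\end{prop}

\begin{proof}
We assume that
\begin{equation}\label{eq:assume}
a(b-\ep)\ge\gamma,
\end{equation}
and prove that this is an equality and that \eqref{eq:radial} holds. Observe that $1\le K\le\ep$ and $\gamma\ge2$. Multiplying $x$ and $y$ by a common factor, we arrange that $|x|^2+|y|^2+|x\cdot y|=1+\gamma$.

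\medskip
\emph{Step 1: $x\cdot y=0$.} Suppose not. Replacing $g,y$ by $g(-\,\cdot),-y$ if necessary, we may assume that $j:=x\cdot y>0$. Then $\Psi^+$ is smooth near $(x,y)$, and
\[
p=x+\tfrac12y,\qquad \bar q:=\gamma q=y+\tfrac12x .
\]
The Hessian form of $\Psi^+$ at $(x,y)$ is
\[
|\xi|^2+|\eta|^2+\xi\cdot\eta-\frac2{1+\gamma}(p\cdot\xi+\bar q\cdot\eta)^2 .
\]
Lemma~\ref{lem:two}, with $\xi=\zeta$ and $\eta=-\frac32\zeta$, gives
\[
(a-1)|p|_\sigma^2+\frac{9(b-1)}{4\gamma}|\bar q|_\sigma^2+\frac2{1+\gamma}\big|p-\tfrac32\bar q\big|_\sigma^2\le\frac74\tr\sigma .
\]
Divide by the least eigenvalue of $\sigma$. The quotient of $\tr\sigma$ by this eigenvalue is at most $1+K(n-1)=\gamma+K\le2\gamma-1$. Also $(b-1)/\gamma\ge1/a+1-2/\gamma$, by \eqref{eq:assume}. Thus
\begin{equation}\label{eq:S}
(a-1)|p|^2+\frac94\Big(\frac1a+1-\frac2\gamma\Big)|\bar q|^2+\frac2{1+\gamma}\big|p-\tfrac32\bar q\big|^2\le\frac72\gamma-\frac74 .
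\end{equation}
From $p\cdot x=q\cdot y=1$ we get $|x|^2=1-j/2$ and $|y|^2=\gamma-j/2$, so that
\[
|p|^2=1+\frac\gamma4+\frac{3j}8,\qquad
|\bar q|^2=\gamma+\frac14+\frac{3j}8,\qquad
\big|p-\tfrac32\bar q\big|^2=\gamma+\frac1{16}-\frac{33j}{32}.
\]
The left side of \eqref{eq:S} is therefore affine in $j$. Since $a+\frac9{4a}\ge3$, its slope is at least $\frac34-\frac{11}{16}>0$. Setting $j=0$ and minimizing over $a$, we see that the left side is at least
\[
\frac32\sqrt{(\gamma+4)\Big(\gamma+\frac14\Big)}-1-\frac\gamma4+\frac94\Big(\gamma-\frac74-\frac1{2\gamma}\Big)+2-\frac{15}{8(1+\gamma)} .
\]
As $\gamma\ge2$, the square root is at least $\gamma+\frac53$, and the whole expression is at least
\[
\frac32\Big(\gamma+\frac53\Big)-1-\frac\gamma4+\frac94(\gamma-2)+\frac{11}8=\frac72\gamma-\frac{13}8 .
\]
This contradicts \eqref{eq:S}.

\medskip
\emph{Step 2: the first order condition.} The function $\Psi^+$ is the maximum of two smooth functions, which agree at $(x,y)$ by Step 1. The gradient of the $C^1$ function $f+\gamma g$ must be a convex combination of their gradients. That is,
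\[
Df(x)=x+ty,\qquad \gamma Dg(y)=y+tx,\qquad |t|\le\tfrac12 .
\]
Replacing $g,y$ by $g(-\,\cdot),-y$ changes the sign of $t$, so we may assume $0\le t\le\frac12$. We have $|x|=1$ and $|y|^2=\gamma$, and we choose coordinates in which $x=e_1$ and $y=\sqrt\gamma\,e_2$. From now on we put
\[
p:=Df(e_1)=e_1+t\sqrt\gamma\,e_2,\qquad q:=Dg(e_2)=e_2+\frac t{\sqrt\gamma}\,e_1 .
\]
To obtain \eqref{eq:radial} we must show that $t=0$. By homogeneity, $(e_1,e_2)$ maximizes $f+\gamma g$ among all orthonormal pairs.

\medskip
\emph{Step 3: the second order condition.} Let $\omega(x,y):=\hat x\cdot\hat y$. Define $\Q$ by \eqref{eq:Q} at the point $(e_1,e_2)$, for the function
\[
\Psi_\infty(x,y):=\log|x|+\gamma\log|y|+t\sqrt\gamma\,\omega(x,y).
\]
We claim that for some $\sigma\in\A$, inequality \eqref{eq:two} holds for all couplings of the form
\begin{equation}\label{eq:tangent}
\xi=s\,\sigma^{1/2}G,\quad \eta=s'\sigma^{1/2}OG,\qquad\text{with}\quad \xi_2+\eta_1=0 .
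\end{equation}
Here $G$ is a standard Gaussian vector, $O$ is an orthogonal matrix and $s,s'>0$.

To see this, let $(x_k,y_k)$ be a pair of unit vectors maximizing $f+\gamma g-\Psi_k$, where
\[
\Psi_k(x,y):=\log|x|+\gamma\log|y|+\frac k2\omega^2+|\hat x-e_1|^4+|\hat y-e_2|^4 .
\]
Then $(x_k,y_k)\to(e_1,e_2)$ and $(u_k,v_k):=D\omega(x_k,y_k)\to(e_2,e_1)$. Since $D_x\Psi_k(x_k,y_k)=Df(x_k)\to p$, we have $k\,\omega(x_k,y_k)\to t\sqrt\gamma$. It follows that
\begin{equation}\label{eq:limit}
D^2\Psi_k(x_k,y_k)-k\,(u_k,v_k)\otimes(u_k,v_k)\longrightarrow D^2\Psi_\infty(e_1,e_2).
\end{equation}
Lemma~\ref{lem:two} provides matrices $\sigma_k$, and we may assume $\sigma_k\to\sigma$. The constraint in \eqref{eq:tangent} says that $s\,\sigma^{1/2}e_2+s'O^t\sigma^{1/2}e_1=0$. We can therefore choose $s_k'\to s'$ and orthogonal $O_k\to O$ such that $s\,\sigma_k^{1/2}u_k+s_k'O_k^t\sigma_k^{1/2}v_k=0$. The corresponding $\sigma_k$-couplings are orthogonal to $(u_k,v_k)$, so the claim follows from \eqref{eq:two} and \eqref{eq:limit}.

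If $\xi=\theta e_2+z$ and $\eta=-\theta e_1+w$, then $\omega(e_1+h\xi,e_2+h\eta)=h^2z\cdot w+O(h^3)$. In view of Remark~\ref{rem:mod}, whenever $\xi_2=-\eta_1=\theta$ we have
\begin{equation}\label{eq:Qupper}
\Q(\xi,\eta)=(1+\gamma)(1+t^2)\theta^2+|z|^2+\gamma|w|^2+2t\sqrt\gamma\,z\cdot w .
\end{equation}

\medskip
\emph{Step 4: choice of the coupling.} Set
\[
d:=\frac1{\sigma_{22}}\in(0,1],\qquad
\mu:=\sqrt{\frac{\gamma\sigma_{22}}{\sigma_{11}}},\qquad
r:=\frac{-\sigma_{12}}{\sqrt{\sigma_{11}\sigma_{22}}}\in(-1,1).
\]
In \eqref{eq:coupling} take the minus sign, and let $R$ send $\zeta_1/\sqrt{\sigma_{11}}$ to $-\zeta_2/\sqrt{\sigma_{22}}$. The cosine of its angle is $r$. The coupling $\xi=\zeta/\sqrt{\sigma_{22}}$, $\eta=\zeta'/\sqrt{\sigma_{11}}$ has the form \eqref{eq:tangent}. By \eqref{eq:two}, \eqref{eq:Qupper} and \eqref{eq:ZZ},
\begin{multline}\label{eq:raw}
a\gamma\Big(\frac1{\mu^2}-\frac{2tr}\mu+t^2\Big)+b\big(\mu^2-2tr\mu+t^2\big)\\
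\le(1+\gamma)(1+t^2)+d\Big[(1+\mu^2)T+2t\mu\big(r(T-T_0)-T_0\big)\Big].
\end{multline}
This remains true if $r$ is replaced by $|r|$. The bounds on $\sigma$ used below involve only $r^2$, so we may assume $r\ge0$. Completing squares in $t$ and using \eqref{eq:assume}, we find that the left side of \eqref{eq:raw} is at least
\begin{multline}\label{eq:amgm}
(1-r^2)\Big(\frac{a\gamma}{\mu^2}+(b-\ep)\mu^2\Big)+\ep\big(\mu^2-2tr\mu+t^2\big)\\
\ge2\gamma(1-r^2)+\ep\big(\mu^2-2tr\mu+t^2\big).
\end{multline}
The last inequality is strict if \eqref{eq:assume} is strict.

Next we use $I\le\sigma\le KI$. Split $T=T_1+T_2$, where $T_1:=\sum_{i\ge3}\sigma_{1i}^2/\sigma_{11}$. Thus $T_2$ is the sum of the squared $L^2$ distances of $\zeta_3,\dots,\zeta_n$ from the line $\R\zeta_1$. We need three facts.

(a) Since $\sigma_{12}^2\le(\sigma_{11}-1)(\sigma_{22}-1)$ and $\sigma_{11}\le K\le\ep<\gamma$,
\[
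\gamma r^2\le\ep(1-d)\qquad\text{and}\qquad \mu^2d=\frac\gamma{\sigma_{11}}\ge1+\frac1\ep .
\]

(b) We have $T_0\ge dT_2/(1-r^2)$. Indeed, project $\zeta_2$ and $\zeta_i$, $i\ge3$, onto the orthogonal complement of $\zeta_1$. The first projection has squared length $(1-r^2)/d$, and lies at distance at least $1$ from the line spanned by the second. The squared sine of the angle between them is thus at least $d/(1-r^2)$. Now sum over $i$.

(c) We have $T\le\ep$. Summing $\sigma_{1i}^2\le(K-\sigma_{11})(K-\sigma_{ii})$ over $i\ge3$ gives $\sigma_{11}T_1\le(\ep-\sigma_{11})(\ep-T)$. Hence $(T_1,T_2)$ lies in the convex hull of
\[
(0,0),\qquad(\ep-\sigma_{11},0),\qquad(0,\ep).
\]

Combining \eqref{eq:raw} and \eqref{eq:amgm} with (b) and the first bound in (a), we arrive at
\begin{multline}\label{eq:L}
\ell(T_1,T_2):=\ep\big(\mu^2-1+2d-2tr\mu\big)-2t^2\\
-d\big(1+\mu^2+2tr\mu\big)(T_1+T_2)+\frac{2t\mu d^2}{1-r}\,T_2\ \le\ 0,
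\end{multline}
with strict inequality if \eqref{eq:assume} is strict. The function $\ell$ is affine. To finish the proof it is enough to show that, at the three points in (c), it is nonnegative, and positive if $t>0$.

\medskip
\emph{Step 5: the three vertices.} Clearly $\ell(0,0)\ge\ell(\ep-\sigma_{11},0)$. Put $\rho:=\mu\sqrt{1-d}$. Then $2tr\mu\le\rho$ by (a), and $1+d=2-\rho^2/\mu^2$. Since $d\sigma_{11}=\gamma/\mu^2$,
\begin{align*}
\ell(\ep-\sigma_{11},0)
&=\ep\big[(\mu^2-1)(1-d)-2tr\mu(1+d)\big]-2t^2+\gamma\Big(1+\frac1{\mu^2}+\frac{2tr}\mu\Big)\\
&\ge\ep\Big[(\rho-1)^2+\frac{1-\rho^2+\rho^3}{\mu^2}\Big]+\frac12\ >\ 0 .
\end{align*}
At the remaining vertex,
\[
\ell(0,\ep)=\ep\Big[(\mu^2-1)(1-d)-2t\mu\Big(r(1+d)-\frac{d^2}{1-r}\Big)\Big]-2t^2 .
\]
The inequality of arithmetic and geometric means gives
\[
r(1+d)-\frac{d^2}{1-r}\le\phi(d):=1+d-2d\sqrt{1+d}.
\]
Since $\mu>1$ and $2t\le1$, we obtain
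\[
\ell(0,\ep)\ge2t\ep\,\Gamma,\qquad \Gamma:=(\mu^2-1)(1-d)-\frac1{2\ep}-\mu\phi(d).
\]
It remains to see that $\Gamma>0$. By (a), $(\mu^2-1)(1-d)\ge\mu^2(1-d)^2+(1-d)/\ep$. Using $\ep\ge1$ and $\mu\sqrt d\ge1$, we deduce that
\begin{equation}\label{eq:Gamma}
\begin{aligned}
\frac{\sqrt d}\mu\,\Gamma&\ge(1-d)^2-d\big(d-\tfrac12\big)^+-\sqrt d\,\phi(d)\\
&=\min\big\{(1-d)^2,\ 1-\tfrac32d\big\}-\sqrt d\,\phi(d).
\end{aligned}
\end{equation}
The function $\phi$ is concave, so it lies below its tangent at $d=\frac12$. With $\kappa:=\sqrt{3/2}>6/5$, this gives
\[
\phi(d)\le1+\frac\kappa6-\Big(\frac{7\kappa}3-1\Big)d<\kappa\Big(1-\frac32d\Big).
\]
Thus $\sqrt d\,\phi(d)<s(1-s^2)$, where $s:=\kappa\sqrt d$. For every $s\ge0$ we have $s(1-s^2)\le1-s^2=1-\frac32d$. We also have $s(1-s^2)\le(1-d)^2$. This is obvious for $s\ge1$, while for $s\le1$
\[
s(1-s^2)\le\tfrac12(1-s^4)=\tfrac12-\tfrac98d^2\le(1-d)^2 .
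\]
So the right side of \eqref{eq:Gamma} is positive, and the proof is complete.
\end{proof}

\subsection{Proof of the inequalities, and the case of equality}
We return to the functions $f,g$ of \eqref{eq:fg}, with $a=1+\alpha$ and $b=1+\ta$.

\begin{proof}[Proof of \eqref{eq:sharp}]
For $n=2$ this is Proposition~\ref{prop:plane}, so let $n\ge3$. The function minimized in Proposition~\ref{prop:lower} depends only on $(\hat x,\hat y)$, and tends to $+\infty$ as $|\hat x\cdot\hat y|\to1$. The function maximized in Proposition~\ref{prop:upper} is homogeneous of degree zero in $(x,y)$, and on the unit sphere of $\R^{2n}$ it tends to $-\infty$ as $|x||y|\to0$. Hence both extrema are attained, and in each case the directions $(\hat x,\hat y)$ of the extremal pairs form a compact set.

The first inequality in \eqref{eq:goal} follows from Proposition~\ref{prop:lower}. For the second, suppose that $a(b-Km)\ge1+Km$. Then $b>Km\ge1$. Moreover $a>1$, because $b-Km\le K$ by Theorem~\ref{thm:ASS}. So Proposition~\ref{prop:upper} applies, and gives $a(b-Km)\le1+Km$.
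\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Interchanging $F$ and $\tilde F$ if necessary, we have $a(b-\ep)=\gamma$ in the notation of Proposition~\ref{prop:lower} or of Proposition~\ref{prop:upper}. In the second case $a,b>1$, as we have just seen. Fix a unit vector $e$. We claim that some extremal pair has $\hat x=\pm e$.

If not, there is $c<1$ such that all extremal pairs have $x$ in the open cone $U:=\{|\hat x\cdot e|<c\}$. We perturb $f$ by a barrier of Hopf type:
\[
f_\delta:=f+\delta\varphi,\qquad \varphi(x):=\exp\big(N(1+\hat x\cdot e)\big)\ge1 .
\]
The function $f_\delta$ is log-homogeneous. Formally,
\[
D^2f_\delta-(a+\delta-1)Df_\delta\otimes Df_\delta=D^2f-(a-1)Df\otimes Df+\delta M_\delta,
\]
where
\[
M_\delta:=D^2\varphi-(a-1)\big(2Df\otimes D\varphi+\delta D\varphi\otimes D\varphi\big)-Df_\delta\otimes Df_\delta .
\]
Since $f$ is $C^1$, the same identity holds for test functions at points of contact. The matrix $M_\delta$ is homogeneous of degree $-2$. On the unit sphere in $U$ we have, for all $\sigma\in\A$ and $N\ge1$,
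\[
\tr(\sigma M_0)\ge\big((1-c^2)N^2-CN\big)\varphi,
\]
with $C$ independent of $N$. Fix $N$ so large that this is positive. Then $\Pucci(M_\delta)<0$ in $U$ for small $|\delta|$. By \eqref{eq:H1}, near any pair with $x\in U$, the pair $(f_\delta,g)$ is an $(a+\delta,b)$-subsolution if $\delta>0$, and an $(a+\delta,b)$-supersolution if $\delta<0$.

Since $\varphi$ is bounded, extremal pairs for $(f_\delta,g)$ exist, and for small $|\delta|$ they have $x\in U$. In the first case we apply Proposition~\ref{prop:lower} with $\delta<0$ and get $(a+\delta)(b-\ep)\ge\gamma$. In the second we apply Proposition~\ref{prop:upper} with $\delta>0$ and get $(a+\delta)(b-\ep)\le\gamma$. Either conclusion contradicts $a(b-\ep)=\gamma$, and the claim is proved.

By the claim, \eqref{eq:radial} and the evenness of $f$, we have $Df(e)=e$. Since $e$ is arbitrary, $f$ is radial. Perturbing $g$ and $b$ in place of $f$ and $a$ shows that $g$ is radial too.
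\end{proof}

\section{Examples and discussion}\label{sec:ex}

We now show that the exponents obey no further restriction. As in \cite{NV}, we prescribe a set of Hessians and then look for an elliptic operator which vanishes on it.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The necessity of \eqref{eq:box} is contained in Theorem~\ref{thm:ASS}, and that of \eqref{eq:sharp} was proved above. Conversely, let $a=1+\alpha$ and $b=1+\ta$ satisfy these conditions. By duality we may assume $a\le b$. For $|x|=1$ put $M_a(x):=(a+1)x\otimes x-I$, which is a positive multiple of the Hessian of $\psi_\alpha(\log|x|)$. Define
\[
\mathcal N_a:=\{sM_a(x):s\ge0,\ |x|=1\},\qquad \mathcal N:=\mathcal N_a\cup(-\mathcal N_b).
\]
We claim that
\begin{equation}\label{eq:compatible}
\Pucci(N-N')\ge0\qquad\text{for all }N,N'\in\mathcal N .
\end{equation}
By \eqref{eq:box}, $\pucci(M_a(x))\le0\le\Pucci(M_a(x))$. So a convex combination of $\pucci$ and $\Pucci$ vanishes on $\mathcal N_a$, and \eqref{eq:H1} gives \eqref{eq:compatible} for $N,N'\in\mathcal N_a$. The same applies to $-\mathcal N_b$.

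It remains to show that $\Pucci(\pm M)\ge0$ for $M=sM_a(x)+s'M_b(y)$, where $s,s'\ge0$. Let $M'$ be the matrix obtained for $x=e_1$ and $y=e_2$. Both $M+(s+s')I$ and $M'+(s+s')I$ are nonnegative and of rank at most two. They have the same trace, and the largest eigenvalue of the first is at least that of the second. Hence $M'$ is a convex combination of two matrices orthogonally conjugate to $M$, and $\Pucci(\pm M)\ge\Pucci(\pm M')$ by convexity. Consider
\begin{align*}
\sigma&:=\diag\big(\max\{1,b-Km\},\,1,\,K,\dots,K\big),\\
\sigma'&:=\diag\big(K,\,\min\{K,Ka-m\},\,1,\dots,1\big).
\end{align*}
These matrices belong to $\A$, by \eqref{eq:box}. From \eqref{eq:sharp} and $a\le b$ we obtain
\[
a\sigma_{11}\le1+Km,\quad b\le\sigma_{11}+Km,\qquad
aK\ge\sigma'_{22}+m,\quad b\sigma_{22}'\ge K+m .
\]
These four inequalities give $\tr(\sigma M')\le0\le\tr(\sigma'M')$, which proves \eqref{eq:compatible}.

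Now set
\[
F(M):=\inf_{N\in\mathcal N}\Pucci(M-N).
\]
Since $0\in\mathcal N$, \eqref{eq:compatible} shows that $\pucci\le F\le\Pucci$. The operator $F$ satisfies (H1)--(H2) and is rotationally invariant. It vanishes on $\mathcal N$, again by \eqref{eq:compatible}. Thus $\psi_\alpha(\log|x|)$ and $-\psi_{\ta}(\log|x|)$ solve \eqref{eq:main} in $\Rp$, and Theorem~\ref{thm:ASS} identifies the exponents of $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) follows from \eqref{eq:sharp} and $a+b\ge2\sqrt{ab}$. For (ii), assume $a\le b$. Then
\[
\frac mK(1+b)\le ab-1\le b^2-1,\qquad a^2-1\le ab-1\le Km(1+a).
\]
Dividing by $1+b$ and $1+a$ respectively, we get \eqref{eq:maxmin}. Part (iii) is the case $\alpha=\ta$.
\end{proof}

\begin{remark}
In the variables $\nu=1/(2+\alpha)$ and $\tilde\nu=1/(2+\ta)$, condition \eqref{eq:sharp} reads
\[
\frac\lambda\Lambda(n-2)\max\{\nu,\tilde\nu\}\le1-\nu-\tilde\nu\le\frac\Lambda\lambda(n-2)\min\{\nu,\tilde\nu\},
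\]
so the set of possible pairs is a convex polygon, possibly degenerate. If $n\ge3$ and the ellipticity is left free, the possible pairs are exactly those with $\alpha,\ta>-1$ and $(1+\alpha)(1+\ta)>1$. Theorem~\ref{thm:rigid} has no analogue for $n=2$, where every operator gives equality.
\end{remark}

\begin{remark}
In the stochastic game of \cite[Section 6]{ASS}, the sign of $\alpha$ decides whether the first player can steer the diffusion into a given point. The sign of $\ta$ answers the same question when the players exchange their aims. In this language, Corollary~\ref{cor:main} says that at most one of the two players can force a point to be hit, and that for $n\ge3$ at least one of them can force transience.
\end{remark}

\begin{example}\label{ex:GS}
Our results are specific to equations which involve only the Hessian. Let $0<\beta<1$, and define $c>0$ by $(1+c)(1-\beta)=n-1$. Both cusps $\pm|x|^\beta$ solve each of the equations
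\[
\Delta u+c\,\frac{D^2u\,x\cdot x}{|x|^2}=0,\qquad
\Delta u+c\,\frac{D^2u\,Du\cdot Du}{|Du|^2}=0
\]
in $\Rp$. The first is the example of Gilbarg and Serrin \cite{GS}, and the second is the normalized $p$-Laplace equation with $p=2+c$. Both are uniformly elliptic, homogeneous and odd.
\end{example}

\section{Removable singularities without homogeneity}\label{sec:remov}

\subsection{A conservation law in the plane}
We identify $\R^2$ with $\C$; in this section $z,\zeta,\omega$ are complex variables. The eigenvalues of $D^2u$ are $2(u_{z\bar z}\pm|u_{zz}|)$. If $h:\C\to\R$ has Lipschitz constant $k<1$, then
\begin{equation}\label{eq:h}
u_{z\bar z}=h(u_{zz})
\end{equation}
is a uniformly elliptic equation.

We recall the theory of principal solutions of linear Beltrami systems, due to Bojarski \cite{Boj}; see also \cite[Chapters 5 and 6]{AIM}. Let $\mu_1,\mu_2$ be measurable and supported in the closed unit disc, with $|\mu_1|+|\mu_2|\le k'<1$. For each $A\in\C$ the equation
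\begin{equation}\label{eq:beltrami}
z_{\bar\omega}=\mu_1z_\omega+\mu_2\overline{z_\omega}
\end{equation}
has a unique solution $z_A\in W^{1,2}_{\rm loc}(\C)$ with $z_A(\omega)=A\omega+O(1/\omega)$ at infinity. For $A\ne0$ it is a quasiconformal homeomorphism of $\C$. If the coefficients converge almost everywhere, subject to the same bounds, then these homeomorphisms and their inverses converge locally uniformly. By uniqueness, $z_A$ depends $\R$-linearly on $A$, and it is odd if $\mu_1,\mu_2$ are even.

\begin{prop}\label{prop:hodo}
Let $h:\C\to\R$ have Lipschitz constant $k<1$ and vanish on the unit disc. Then \eqref{eq:h} has solutions $v_\pm\in C^2(\C\setminus\{0\})$ with $v_\pm=\pm2\log|z|+O(1)$ at infinity, such that at least one of the functions $v_+$ and $-v_-$ tends to $-\infty$ at the origin.
\end{prop}

\begin{proof}
\emph{Step 1: linearization.} We take $\zeta=u_{zz}$ as the independent variable. For a solution of \eqref{eq:h}, the form $du_z=\zeta\,dz+h(\zeta)\,d\bar z$ is closed:
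\begin{equation}\label{eq:closed}
d\zeta\wedge dz+dh\wedge d\bar z=0 .
\end{equation}
This is a linear equation for $z$ as a function of $\zeta$. Let $\nu:=h_\zeta$, so that $|\nu|\le k/2$. Then \eqref{eq:closed} says that $z_{\bar\zeta}-\bar\nu\,\overline{z_{\bar\zeta}}=-\nu\,\overline{z_\zeta}$, or equivalently
\[
z_{\bar\zeta}=-\frac{\bar\nu^2z_\zeta+\nu\,\overline{z_\zeta}}{1-|\nu|^2}.
\]
The substitution $\zeta=\omega^{-2}$ brings this to the form \eqref{eq:beltrami}, with $k'=k/(2-k)$ and with even coefficients supported in the closed unit disc.

Fix $A\ne0$. The homeomorphism $z_A$ is odd, so it fixes the origin. Using its inverse, we regard $\zeta=\omega^{-2}$ as a function of $z\in\C\setminus\{0\}$. This function is even, continuous and in $W^{1,2}_{\rm loc}$. By the chain rule for quasiconformal maps, \eqref{eq:closed} holds almost everywhere in the $z$-plane, so $\zeta\,dz+h(\zeta)\,d\bar z$ is closed. This form changes sign under $z\mapsto-z$, and hence its integral over a circle centered at the origin vanishes. It therefore equals $dP_A$ for some $P_A\in C^1(\C\setminus\{0\})$.

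Near infinity, $h(\zeta)=0$ and $\zeta=A^2z^{-2}+O(z^{-4})$ is holomorphic. We fix the additive constant so that $P_A=-A^2/z+O(z^{-3})$, and then $P_A$ is odd. Since $(P_A)_{\bar z}=h(\zeta)$ is real, the real form $P_A\,dz+\overline{P_A}\,d\bar z$ is closed. Computing its period near infinity, we obtain
\begin{equation}\label{eq:period}
\int_{|z|=r}\big(P_A\,dz+\overline{P_A}\,d\bar z\big)=4\pi\operatorname{Im}A^2\qquad\text{for every }r>0 .
\end{equation}
For $A=i$ and $A=1$ the period vanishes, and the form has real primitives $v_+$ and $v_-$ respectively. These are $C^2$ solutions of \eqref{eq:h}, with the stated behavior at infinity.

\medskip
\emph{Step 2: $v_+$ and $-v_-$ are bounded above near the origin.} Suppose first that $h$ has compact support. Then $z_A$ is conformal near $0$, with derivative $B\ne0$ at $0$, and $P_A=-B^2/z+O(|z|)$ there. For $A\in\{1,i\}$, \eqref{eq:period} shows that $B^2$ is real. Thus each of $v_+$ and $-v_-$ tends to $+\infty$ or to $-\infty$ at the origin. Both tend to $+\infty$ at infinity and neither has an interior minimum, so both tend to $-\infty$ at the origin. The maximum principle gives
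\begin{equation}\label{eq:onesided}
\pm v_\pm\le\max_{\partial B_1}(\pm v_\pm)\qquad\text{in }B_1\setminus\{0\}.
\end{equation}

In general, apply this to $h_j:=h\circ\pi_j$, where $\pi_j(\zeta):=\min\{|\zeta|,(2j-|\zeta|)^+\}\,\zeta/|\zeta|$. The function $h_j$ is $k$-Lipschitz, has compact support, and equals $h$ for $|\zeta|\le j$. The corresponding maps $z_A$ and their inverses converge locally uniformly as $j\to\infty$. Hence the Hessians of the corresponding solutions converge locally uniformly in $\C\setminus\{0\}$. So do their gradients, which are odd, and so do the solutions once constants are added. Therefore \eqref{eq:onesided} passes to the limit.

\medskip
\emph{Step 3: one of them is unbounded.} A solution in a punctured disc which is bounded above has a limit at the origin, finite or $-\infty$. This follows from the Harnack inequality on circles and the maximum principle in annuli, as in \cite[Lemma 5.3]{ASS}. Suppose that both $v_+$ and $v_-$ have finite limits. Nirenberg's estimate in the discs $B_{|z|/2}(z)$ then gives $|z|^2|D^2v_\pm(z)|\to0$ as $z\to0$. Since $(v_\pm)_{zz}=\omega^{-2}$, this means that
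\[
z_1(\omega)=o(|\omega|)\quad\text{and}\quad z_i(\omega)=o(|\omega|)\qquad\text{as }\omega\to0 .
\]
By linearity, $z_{1+i}(\omega)=o(|\omega|)$ as well. Since $|h(\zeta)|\le|\zeta|$, it follows that $|DP_{1+i}(z)|=o(|z|^{-2})$. As $P_{1+i}$ is odd, integration along half circles yields $P_{1+i}(z)=o(|z|^{-1})$. So for $A=1+i$ the left side of \eqref{eq:period} tends to zero with $r$, while the right side equals $8\pi$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:remov}}
Choose coordinates $x=(x',x'')\in\R^2\times\R^{n-2}$ in which $L=\{x'=0\}$. We first record an elementary fact.

\begin{lem}\label{lem:jump}
Let $F$ satisfy \textup{(H1)}, and let $w$ be a lower semicontinuous supersolution of \eqref{eq:main} in an open set $U$. If $w\ge\kappa$ in $U\setminus L$, then $w\ge\kappa$ in $U$.
\end{lem}

\begin{proof}
Suppose that $w(x_0)<\kappa$. For large $R$, the function $w+R|x-x_0|^2$ has a local minimum at a point $x_1$ with $w(x_1)<\kappa$. Then $x_1\in L$. Since $w\ge\kappa$ off $L$, the function $w+R|x-x_0|^2-N|x'|^2$ also has a local minimum at $x_1$, for every $N$. For large $N$ this contradicts (H1).
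\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:remov}]
For functions of $x'$ alone, \eqref{eq:main} is equivalent to an equation $u_{z\bar z}=h_0(u_{zz})$. By \eqref{eq:H1}, the function $h_0$ has Lipschitz constant at most $k=(K-1)/(K+1)$. Put
\[
h(\zeta):=h_0\big((|\zeta|-1)^+\zeta/|\zeta|\big)-h_0(0).
\]
Then $h$ satisfies the hypotheses of Proposition~\ref{prop:hodo}, and $h-h_0$ is bounded. Regarding $v_\pm$ as functions on $\R^n\setminus L$, we conclude that $|F(D^2v_\pm)|\le C_0$ for some constant $C_0$. We show that (i) holds if $v_+\to-\infty$ at the origin. In the other case the same argument, applied to $\tilde F$ and $-v_-$, gives (ii).

Let $u$ be the lower semicontinuous envelope of a bounded supersolution in $\Omega\setminus E$. Suppose that it fails to be a supersolution at a point of $E$, which we take to be the origin. Then there are $c,\rho>0$ and a quadratic polynomial $\varphi$ such that
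\[
F(D^2\varphi)<0,\qquad u(0)=\varphi(0),\qquad u-\varphi\ge c|x|^2\ \text{ in }\bar B_\rho\subset\Omega .
\]
We tilt $\varphi$, as in \cite[Lemma 5.4]{ASS} and \cite{CLN}. Let $e$ be orthogonal to $L$, with $|e|<c\rho$. The function $u-\varphi-e\cdot x$ vanishes at $0$ and is positive on $\partial B_\rho$, so its minimum over $\bar B_\rho$ is attained in the interior. Since $F(D^2\varphi)<0$, it is attained on $E$, where the function is nonnegative. As $e$ is arbitrary,
\[
u-\varphi\ge c\rho|x'|\qquad\text{in }\bar B_\rho .
\]
By (H1), we can choose $N$ so large that $w:=u-\varphi-N|x'|^2$ satisfies $F(D^2w)\ge C_0+1$ in $B_\rho\setminus E$. Averaging the two lower bounds for $u-\varphi$, we find $r\in(0,\rho)$ such that $w\ge\frac c2|x|^2$ in $\bar B_r$. Let $\kappa:=cr^2/2$.

The functions $V_s(x):=s^2v_+(x'/s)$, $s>0$, satisfy $F(D^2V_s)\le C_0$ off $L$ and tend to $-\infty$ on approaching $L$. So the minimum of $w-V_s$ over $\bar B_r\setminus L$ is attained on $\partial B_r$, and
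\[
w\ge\kappa+V_s-\sup_{\bar B_r\setminus L}V_s\qquad\text{in }B_r\setminus L .
\]
Since $v_+$ grows logarithmically, the last two terms tend to zero as $s\to0$. Thus $w\ge\kappa$ in $B_r\setminus L$, and by Lemma~\ref{lem:jump} also in $B_r\setminus E$. This is impossible, because $w(0)=0$ is the lower limit of $w$ along $B_r\setminus E$. We have proved (i).

Finally, let $F$ be odd. Then (i) and (ii) are equivalent, so both hold. If $u$ is a bounded solution in $\Omega\setminus E$, its envelopes $u_*$ and $u^*$ are a supersolution and a subsolution in $\Omega$. By the theorem of sums and \eqref{eq:H1}, we have $\Pucci(D^2(u_*-u^*))\ge0$ in $\Omega$; compare \cite[Theorem 5.3]{CC}. Since $u_*-u^*$ vanishes off $L$, Lemma~\ref{lem:jump} gives $u_*\ge u^*$. Hence $u_*=u^*$ is a continuous solution in $\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} S.~N. Armstrong, B.~Sirakov and C.~K. Smart, \emph{Fundamental solutions of homogeneous fully nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{64} (2011), 737--777; arXiv:0910.4002.

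\bibitem{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{Bers} L.~Bers, \emph{Isolated singularities of minimal surfaces}, Ann. of Math. \textbf{53} (1951), 364--386.

\bibitem{Boj} B.~Bojarski, \emph{Generalized solutions of a system of differential equations of first order and of elliptic type with discontinuous coefficients}, Mat. Sb. \textbf{43(85)} (1957), 451--503.

\bibitem{CC} L.~A. Caffarelli and X.~Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{CLN} L.~Caffarelli, Y.~Y. Li and L.~Nirenberg, \emph{Some remarks on singular solutions of nonlinear elliptic equations III: viscosity solutions including parabolic operators}, Comm. Pure Appl. Math. \textbf{66} (2013), 109--143.

\bibitem{CIL} M.~G. Crandall, H.~Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

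\bibitem{CL} A.~Cutr\`{\i} and F.~Leoni, \emph{On the Liouville property for fully nonlinear equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{17} (2000), 219--245.

\bibitem{FQ} P.~L. Felmer and A.~Quaas, \emph{Fundamental solutions and two properties of elliptic maximal and minimal operators}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5721--5736.

\bibitem{FR} X.~Fern\'andez-Real and X.~Ros-Oton, \emph{Regularity theory for elliptic PDE}, EMS Press, 2022.

\bibitem{GS} D.~Gilbarg and J.~Serrin, \emph{On isolated singularities of solutions of second order elliptic differential equations}, J. Analyse Math. \textbf{4} (1955/56), 309--340.

\bibitem{HLrem} F.~R. Harvey and H.~B. Lawson, Jr., \emph{Removable singularities for nonlinear subequations}, Indiana Univ. Math. J. \textbf{63} (2014); arXiv:1303.0437.

\bibitem{HL} F.~R. Harvey and H.~B. Lawson, Jr., \emph{Tangents to subsolutions: existence and uniqueness, Part~I}, Ann. Fac. Sci. Toulouse Math. \textbf{27} (2018); arXiv:1408.5797.

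\bibitem{IL} H.~Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem{Lab} D.~A. Labutin, \emph{Isolated singularities for fully nonlinear elliptic equations}, J. Differential Equations \textbf{177} (2001), 49--76.

\bibitem{LR} T.~Lindvall and L.~C.~G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. \textbf{14} (1986), 860--872.

\bibitem{NV} N.~Nadirashvili and S.~Vl\u{a}du\c{t}, \emph{Singular solutions of Hessian fully nonlinear elliptic equations}, Adv. Math. \textbf{228} (2011); arXiv:0805.2694.

\bibitem{Nir} L.~Nirenberg, \emph{On nonlinear elliptic partial differential equations and H\"older continuity}, Comm. Pure Appl. Math. \textbf{6} (1953), 103--156.

\end{thebibliography}

\end{document}
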